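\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand\fica{\mathsf{FICA}}
\newcommand\la{\mathsf{LA}}
\newcommand\lla{\mathsf{LLA}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\kw[1]{\mathbf{#1}}
\newcommand\mv[1]{\mathsf{#1}}
\newcommand\com{\kw{com}}
\newcommand\expt{\kw{exp}}
\newcommand\vart{\kw{var}}
\newcommand\semt{\kw{sem}}
\newcommand\run{\mv{run}}
\newcommand\done{\mv{done}}
\newcommand\ok{\mv{ok}}
\newcommand\q{\mv{q}}
\newcommand\sat{\mathrm{sat}}
\newcommand\id{\mathit{id}}
\newcommand\ev{\mathit{ev}}
\newcommand\Aut{\mathcal{A}}
\newcommand\Pure{\mathcal{P}}
\newcommand\eQ{\epsilon_{\mathsf{Q}}}
\newcommand\eA{\epsilon_{\mathsf{A}}}

\begin{document}

\title{Leafy automata from syntax trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dixon, Lazi\'c, Murawski and Walukiewicz proved that leafy automata can
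represent the game semantics of every term of Finitary Idealized Concurrent
Algol ($\fica$). Their proof gives a separate automaton construction for each
construct of the language.

We give a proof with no case analysis on the constructs. When its constants are
regarded as free identifiers, a term is a pure $\lambda$-term, and four rules
turn its syntax tree into a leafy automaton. The constants are then restored by
finite automata that monitor their calls.

We also shorten the proof that emptiness is decidable for local leafy automata.
The shorter argument applies to the new translation, and recovers the
decidability result for local $\fica$.
\end{abstract}

\section{Introduction}

In game semantics, a program denotes the set of dialogues that it can hold with
its environment. When this set is the language of an automaton, questions about
the program in all contexts become questions about that automaton. Ghica and
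McCusker~\cite{GMcC00} began this line of work with a sequential language and
finite automata.

For the concurrent language $\fica$ and its fully abstract model~\cite{GM08},
the corresponding step was taken by Dixon, Lazi\'c, Murawski and
Walukiewicz~\cite{DLMW21}. They introduced \emph{leafy automata}, whose
configurations are trees that grow and shrink one leaf at a time. Their main
theorem states that the plays of any $\fica$ term are represented by the traces
of an \emph{even-ready} leafy automaton. The proof is an induction on normal
forms with close to twenty cases. It uses a product for parallel composition,
splices transitions together for sequencing and loops, adds locks for variables
and semaphores, and readjusts pointers under application. Even-readiness has to
be maintained throughout, since the splicing depends on it.

We prove the same theorem (Theorem~\ref{thm:trans}) by defining the automaton
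in one go. Sequencing, loops, parallel composition and declarations are all
treated as calls to unknown functions, so that the term becomes pure. A
configuration is then just the tree of active subterms. Each call to a constant
is given a finite automaton, which checks that the call behaves as that
constant should. Pointers are distances in the syntax tree, and even-readiness
holds because a node at an even level has at most one child. A single
rescheduling argument, common to all constants, shows that the checks lose no
plays.

The other principal result of~\cite{DLMW21} is that emptiness is decidable for
\emph{local} leafy automata. We give a short proof of a slightly more general
statement (Theorem~\ref{thm:local}). The extra generality lets it cover our
automata for local $\fica$ terms, which are deeper than the original ones.
Theorem~\ref{thm:trans} does not depend on this part.

\paragraph{Related work}
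Later translations of $\fica$ target split automata~\cite{DLMW21b} and
saturating automata~\cite{DM23}. The latter translation is efficient on normal
forms, but is again defined by induction on the constructs. Castellan and
Clairambault~\cite{CC23} relate higher-order concurrent programs to game
semantics through devices resembling Petri nets.

Several of our ingredients are borrowed. Reading a strategy off a normal form
goes back to Hyland and Ong~\cite{HO00}, and trees that alternate abstractions
with head symbols are Ong's computation trees~\cite{Ong06}. Separating a program
into a pure part and a memory cell is familiar from Abramsky and
McCusker~\cite{AM97}. Saturation comes from~\cite{Lai01,GM08}. From~\cite{DLMW21}
we keep the encoding of plays and the idea of storing a variable in an ancestor
node. The summaries of Section~\ref{sec:lla} are also theirs; our contribution
there is to compute them without transforming the automaton. Counting the
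unfinished words of a shuffle with a Petri net is classical~\cite{Gis81}.

\paragraph{Structure of the paper:}
Sections~\ref{sec:fica}--\ref{sec:la} present the language, its game model and
the automata. Section~\ref{sec:lla} deals with emptiness. The main theorem is
proved in Section~\ref{sec:trans}, and Section~\ref{sec:lfica} combines the two
results. The outside results we use are the description of the game model in
Section~\ref{sec:gs}, normalisation of the simply typed $\lambda$-calculus and,
for emptiness only, decidability of Petri net reachability.

\section{Finitary Idealized Concurrent Algol ($\fica$)}\label{sec:fica}

$\fica$ is the call-by-name simply typed $\lambda$-calculus over the base types
$\beta::=\com\mid\expt\mid\vart\mid\semt$, with data values
$0,\dots,\mathit{max}$ and the constants of Figure~\ref{fig:const}. The usual
syntax abbreviates applications of constants. For instance,
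$\kw{newvar}\ x:=i\ \kw{in}\ M$ stands for $\kw{newvar}_i(\lambda x.M)$.
We include $\kw{mkvar}$ and $\kw{mksem}$, which~\cite{DLMW21} treats in an
appendix. As in that paper, arguments are numbered from the right:
$\theta_h\to\cdots\to\theta_1\to\beta$.

\begin{figure}[t]
\small
\[
\begin{array}{l@{\ \ }l@{\quad}l}
\kw{skip} & \com & \run\ \done\\
i & \expt & \q\ i\\
\kw{div}_\theta & \theta & \epsilon\\
\kw{op} & \expt\to\expt & \q\ \q^1 j^1\,\mathit{op}(j)\\
; & \com\to\beta\to\beta & m\ \run^2\done^2 m^1 a^1 a\\
\| & \com\to\com\to\com & \run\ \run^2\run^1\done^2\done^1\done\\
\kw{if} & \expt\to\beta\to\beta\to\beta &
  m\ \q^3 j^3 m^2a^2a\ \ (j>0),\quad m\ \q^3 0^3 m^1a^1a\\
\kw{while} & \expt\to\com\to\com &
  \run\,(\sum_{j>0}\q^2j^2\run^1\done^1)^*\,\q^2 0^2\done\\
:= & \vart\to\expt\to\com & \run\ \q^1j^1\mv{write}(j)^2\ok^2\done\\
! & \vart\to\expt & \q\ \mv{read}^1j^1j\\
\kw{grab} & \semt\to\com & \run\ \mv{grb}^1\ok^1\done\\
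\kw{release} & \semt\to\com & \run\ \mv{rls}^1\ok^1\done\\
\kw{newvar}_i & (\vart\to\beta)\to\beta &
  m\ m^1\,C_i\,(\sum_j\mv{write}(j)^{11}\ok^{11}C_j)^*\,a^1a\\
\kw{newsem}_i & (\semt\to\beta)\to\beta & m\ m^1\,B_i\,a^1a\\
\kw{mkvar} & (\expt\to\com)\to\expt\to\vart &
  \mv{read}\ \q^1j^1j,\quad \mv{write}(j)\,\run^2(\q^{21}j^{21})^*\done^2\ok\\
\kw{mksem} & \com\to\com\to\semt &
  \mv{grb}\ \run^2\done^2\ok,\quad \mv{rls}\ \run^1\done^1\ok
\end{array}
\]
\caption{Constants, their types and their generating words. Here $m$ ranges over
questions of $\beta$, $a$ over answers to $m$, and $j$ over data values. In the
two declarations, $\beta\in\{\com,\expt\}$. We put
$C_j=(\mv{read}^{11}j^{11})^*$. The words of $B_i$ alternate
$\mv{grb}^{11}\ok^{11}$ with $\mv{rls}^{11}\ok^{11}$, starting with the former
if $i=0$ and with the latter otherwise.}\label{fig:const}
\end{figure}

\section{Game semantics}\label{sec:gs}

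Each base type has questions and matching answers: $\run/\done$ for $\com$;
$\q/j$ for $\expt$; $\mv{read}/j$ and $\mv{write}(j)/\ok$ for $\vart$;
$\mv{grb}/\ok$ and $\mv{rls}/\ok$ for $\semt$. A \emph{move} $m^\alpha$ is such
a base move together with an \emph{address} $\alpha$. The moves of
$\theta_h\to\cdots\to\theta_1\to\beta$ are those of $\beta$, at the empty
address, and those of each $\theta_u$, with $u$ prefixed to the address. The
arena $\sem{\Gamma\vdash\theta}$ has the moves of $\theta$ and, for each
$x:\theta'$ in $\Gamma$, those of $\theta'$ with prefix $x$.

Questions at the empty address are \emph{initial}. A question \emph{enables} its
own answers and the questions whose address is one symbol longer and extends
its own. Questions at addresses of even length belong to the player O, the
others to P, and an answer belongs to the player who did not ask.

A \emph{play} is a finite sequence of moves that, if non-empty, starts with an
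initial question. Every later move points to an earlier question that enables
it, called its \emph{justifier}, subject to two conditions.
\begin{description}
\item[FORK:] a move may point only to a question that is not yet answered.
\item[WAIT:] a question may be answered only after all the questions pointing to
it have been answered.
\end{description}
A play is \emph{complete} if it is non-empty and all its questions are answered.
By WAIT, this is the same as the initial question being answered. We write
$\mathsf{comp}(\sigma)$ for the complete plays in $\sigma$.

A \emph{saturated strategy} is a non-empty set of plays that is closed under
taking prefixes and, whenever the result is a play, under appending an O-move
and under \emph{permitted swaps}. A permitted swap exchanges two adjacent moves,
other than an O-move followed by a P-move. Let $\sat(G)$ be the least saturated
strategy containing $G$.

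The model of~\cite{GM08} (see also~\cite{GMO06}) is as follows.
\begin{itemize}
\item Saturated strategies form a Cartesian closed category. An
\emph{interaction} of $\sigma:A\Rightarrow B$ with $\tau:B\Rightarrow C$ is a
sequence whose $B,C$-part is a play of $\tau$ and whose $A,B$-part interleaves
plays of $\sigma$, one for each initial move in $B$. The composite $\sigma;\tau$
is obtained by erasing $B$ from the interactions, and making initial moves of
$A$ point to the initial move of $C$.
\item The identity $\id_A$ is the saturation of the \emph{alternating copycat}
plays, in which P immediately repeats each O-move in the other copy of $A$.
Projections $\pi$ and evaluation $\ev$ are identities with their moves renamed.
Pairing is union, and currying renames moves.
\item Terms are interpreted using this structure, and a constant $c$ denotes
$\sat(G_c)$. Here $G_c$ is the set of plays whose underlying word is in $R_c$,
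the set of prefixes of the words in Figure~\ref{fig:const}. (In those words,
FORK determines the pointers.)
\end{itemize}
All that the main proof needs from the figure is that each $R_c$ is regular.

We record two consequences of these definitions. The first says that a play of
$\sat(G)$ is a play of $G$ observed with delays.

\begin{lemma}\label{lem:lag}
Let $G$ be a non-empty prefix-closed set of plays and let $t\in\sat(G)$. There
is $g\in G$, and an identification of some move occurrences of $g$ with some of
$t$ that preserves moves and justifiers, such that:
\begin{itemize}
\item[(a)] every P-move of $t$ is in $g$, and every O-move of $g$ is in $t$;
\item[(b)] if an O-move precedes a P-move in $g$, and both are in $t$, then it
does so in $t$.
\end{itemize}
\end{lemma}
\begin{proof}
The plays $t$ that have such a $g$ include $G$, so it suffices to show that they
form a saturated strategy. After appending an O-move or making a permitted swap,
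the same $g$ works. For a prefix $t'$ of $t$, cut $g$ just after the last of its
P-moves that lies in $t'$, or take the empty play if there is none. By (b), the
O-moves that remain are in $t'$.\qed
\end{proof}

The second is the familiar description of a call to an identifier
$y:\theta_h\to\cdots\to\theta_1\to\beta$ of a context $\Delta$. Given saturated
strategies $\sigma_u$ on $\sem{\Delta\vdash\theta_u}$, let
$H_y(\sigma_h,\dots,\sigma_1)$ consist of the prefixes of the plays
\[
m\ m^y\ w \qquad\text{and}\qquad m\ m^y\ w\ a^y\ a .
\]
Here $w$ interleaves finitely many \emph{components}, each a play of some
$\sigma_u$, and in the second form all components are complete. In a component
from $\sigma_u$, the moves of $\theta_u$ receive the prefix $yu$. Its initial
move points to $m^y$, and its $\Delta$-moves that pointed to that initial move
are redirected to $m$.

\begin{lemma}\label{lem:head}
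If $\sigma_u=\sem{\Delta\vdash N_u}$ for all $u$, then
$\sem{\Delta\vdash y\,N_h\cdots N_1}=H_y(\sigma_h,\dots,\sigma_1)$.
\end{lemma}
\begin{proof}
First, $H_y$ always yields a saturated strategy. A legal O-move is $m$, or is
$a^y$ with all components complete, or starts a component, or legally extends
one. No permitted swap involves the four displayed moves: $m\,m^y$ and $a^ya$
are O--P pairs, the move after $m^y$ points to it, and WAIT keeps $a^y$ after
$w$. A swap between components gives another interleaving. A swap within a
component is permitted in that component too, since the pointers that were
redirected only forced certain O-moves to precede certain P-moves.

Let $Y$ be the type of $y$, and uncurry $\id_Y$ to a strategy on
$\sem{y:Y,z_h:\theta_h,\dots,z_1:\theta_1\vdash\beta}$. Its alternating copycat
plays lie in $H_y(\pi_{z_h},\dots,\pi_{z_1})$, and hence so do all its plays.
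Thus $\id_Y$ forwards one question and its answer, and in between it interleaves
plays of the $\id_{\theta_u}$.

Now $\sem{y\,N_h\cdots N_1}=\langle\pi_y,\sigma_h,\dots,\sigma_1\rangle;\ev$,
where $\pi_y$ and $\ev$ are renamings of $\id_Y$. In an interaction they forward
$m$ to $m^y$, and $a^y$ back to $a$. Each question pointing to $m^y$ starts a
play of some $\id_{\theta_u}$ inside $\pi_y$. The initial moves forwarded by that
play start plays of $\id_{\theta_u}$ inside $\ev$, which in turn start plays of
$\sigma_u$. Together these form an interaction of $\sigma_u;\id;\id$, so their
unerased moves form a play of $\sigma_u$ by the identity law. Such plays account
for all other unerased moves. They start after $m^y$ and, by WAIT, are complete
before $a^y$. This proves one inclusion. For the other, let $\pi_y$ and $\ev$
forward every move immediately.\qed
\end{proof}

\section{Leafy automata}\label{sec:la}

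Data values are the nodes of a forest with countably infinitely many roots, in
which every node has countably infinitely many children. Roots are at level $0$.

\begin{definition}[\cite{DLMW21}]
A \emph{leafy automaton} ($\la$) of depth $k$ has a finite set of tags, divided
into questions and answers, disjoint finite sets of states
$Q^{(0)},\dots,Q^{(k)}$, and transitions
\[
q_0\cdots q_{i-1}\xrightarrow{\ t\ }r_0\cdots r_i\quad(t\text{ a question}),
\qquad
q_0\cdots q_i\xrightarrow{\ t\ }r_0\cdots r_{i-1}\quad(t\text{ an answer}),
\]
where $0\le i\le k$ and $q_j,r_j\in Q^{(j)}$.
\end{definition}

During a run, the automaton maintains a finite tree of data values labelled with
states, initially empty. It reads letters $(t,d)$. If $t$ is a question, $d$ must
be previously unused and is added as a leaf; only the first letter may add a
root. If $t$ is an answer, $d$ must be a leaf and is removed. In both cases a
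transition with tag $t$ rewrites the states on the branch to $d$. The words that
can be read are the \emph{traces}, $\mathit{Tr}(\Aut)$. The non-empty traces
that can end with the empty tree form $L(\Aut)$.

We give transitions by \emph{rules}, which show only a final segment of the
branch, including the parent of $d$ if it has one. The states above that segment
are arbitrary and stay unchanged.

The automaton is \emph{even-ready} if, in every reachable configuration, a node
at an even level is a leaf whenever its branch matches the left side of an
answer transition.

\section{Local leafy automata ($\lla$)}\label{sec:lla}

An $\la$ is \emph{local}, with branching bound $b$, if no node at an even level
creates more than $b$ children in a run, and the rules that add or remove nodes
at levels $2i$ and $2i+1$ involve only levels from $2i-2$ onwards~\cite{DLMW21}.
We work with a weaker condition.

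\begin{definition}
An $\la$ is \emph{$n$-local} if the tree of all nodes created in any accepting
run can be partitioned into connected \emph{blocks} of at most $n$ nodes, so that
the rule used at each step involves only the block of the node added or removed
and the parent of that block.
\end{definition}

An $\lla$ is $(b+1)$-local: group each even-level node with its children.

\begin{theorem}\label{thm:local}
Given $n$ and an $n$-local automaton $\Aut$, one can decide whether $L(\Aut)$ is
empty. In particular, emptiness is decidable for $\lla$.
\end{theorem}
\begin{proof}
Number the nodes of each block in order of creation. Describe a step by an
\emph{event}: the rule used, and the numbers along the branch within the two
blocks concerned (one, for the root block). There are finitely many conceivable
events. An event is \emph{owned} by the block of the node that it adds or
removes. The \emph{log} of a block lists in order its own events and, marked with
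a bar, those owned by its child blocks. Its \emph{summary} is the unbarred part,
of length at most $2n$.

At any moment a block has one of finitely many contents: the numbers used so
far, the labelled tree of the nodes present, and the numbers on the branch above
it in its parent block. Hence the set $R$ of words that can be executed on the
content of one block, from the creation of its top node to the removal of that
node, is regular. To execute an event, check that the part of its branch lying
in the block is present and has the required states, and update it by the rule.
An own event must also agree with the recorded numbers above the block, give a
new node the next unused number, and not remove a node that has a child in the
block.

Put $S_0=\emptyset$, and let $S_{j+1}$ be the set of unbarred parts of those
words in $R$ whose barred part interleaves finitely many words from $S_j$. These
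finite sets increase with $j$. We claim that, for $\Aut$ of depth $k$,
\[
L(\Aut)\neq\emptyset\iff
\text{some word in $S_{k+1}$ begins by creating a level-$0$ node.}
\]
In an accepting run every log is in $R$, and its barred part interleaves the
summaries of the child blocks. Induction from the leaves gives the implication
from left to right.

For the converse, we show by induction on $j$ that every $s\in S_j$ has a
\emph{realisation}. This is a sequence of events, owned by the blocks of a
finite tree, in which all logs are in $R$ and the top block has summary $s$.
Let $w\in R$ witness $s$, with barred part interleaving $s_1,\dots,s_r$. Take
realisations $v_1,\dots,v_r$ of these and hang their trees below a new top block.
Each $v_l$ begins and ends with events of $s_l$, because each log begins and
ends with own events. Insert into $w$, after each event of $s_l$, the stretch of
$v_l$ that separates it from the next one. The inserted events belong to blocks
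at least two steps below the top. So the top log is $w$, and the other logs are
those in the $v_l$.

If $s$ begins at level $0$, its realisation is an accepting run once the nodes
are given distinct data values. Indeed, every event finds the required states in
the blocks that it involves. A removed node has no child in its own block, by the
definition of $R$. Nor has it a child in another block: that child's later
removal needs the node to be present, and numbers are never reused. This proves
the claim.

It remains to compute $S_{j+1}$ from $S_j$. For each candidate $s$ of length at
most $2n$, take a vector addition system with states whose control runs an
automaton for $R$ and checks that the unbarred events spell $s$. It has a counter
for each non-empty proper suffix of a word in $S_j$. A barred event $e$ either
starts a word $ev\in S_j$ or decrements a counter $ev$; it then increments the
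counter $v$, unless $v$ is empty. We have $s\in S_{j+1}$ exactly when, from zero
counters, a final control state can be reached with zero counters. This
reachability problem is decidable~\cite{May84}.\qed
\end{proof}

\begin{remark}
As in~\cite{DLMW21}, the bound $b$ was taken as given. It can also be computed,
by trying $b=0,1,\dots$ as follows. Let each even-level node count its children,
stopping at $b+1$, at which point it raises a flag. Flags pass to the parent on
removal, and the root may be removed only when flagged. Add a rule that deletes
any leaf, after which its parent can be removed only by this same rule. The
result is an $\lla$ with bound $b+1$. It is non-empty exactly when some run of
the original automaton exceeds the bound $b$.
\end{remark}

\section{From FICA to LA}\label{sec:trans}

We use the encoding of plays from~\cite{DLMW21}. A tag is either
$m^{(\alpha,\rho)}$, for a move $m^\alpha$ and $\rho\in\mathbb{N}$, or one of
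the silent tags $\eQ$ and $\eA$. An answer points to the question with the same
data value. A non-initial question $(m^{(\alpha,\rho)},d)$ points to the question
whose data value is $\rho+1$ levels above $d$. Answers and initial questions
have $\rho=0$, and we omit $\rho$ when it is $0$. Silent letters contribute no
moves.

\begin{theorem}\label{thm:trans}
For every $\fica$ term $\Gamma\vdash M:\theta$ one can construct an even-ready
leafy automaton $\Aut_M$ such that $\mathit{Tr}(\Aut_M)$ represents exactly
$\sem{\Gamma\vdash M}$, and $L(\Aut_M)$ represents exactly
$\mathsf{comp}(\sem{\Gamma\vdash M})$.
\end{theorem}

\subsection{Pure terms}

Let $\Delta\vdash N$ be a term without constants, in $\beta$-normal $\eta$-long
form. It has the shape
\[
\lambda x_l\cdots x_1.\ y\,N_h\cdots N_1\qquad(l,h\ge0),
\]
where the body has base type and the \emph{arguments} $N_u$ have the same shape.
Call $N$, its arguments, their arguments and so on the \emph{phrases} of $N$,
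and call $y$ the \emph{head}. The phrases form a tree, with $N$ at depth $0$.

Addresses are assigned from the top. The phrase $N$ has the empty address, and a
free identifier $x$ has address $x$. If a phrase has address $\alpha$, its bound
variable $x_u$ has address $\alpha u$. If its head has address $\gamma$, its
argument $N_u$ has address $\gamma u$. For a phrase $L$, let $\rho_L$ be twice
the distance from $L$ up to the phrase that binds its head, with free
identifiers counted as bound by $N$.

The automaton $\Pure_N$ has the following states for each phrase $L$ of depth
$i$, where $m$ and $a$ range over the questions and answers of the type of its
body. At level $2i$ there are $(L,m)$, $(L,\bullet)$ and $(L,a)$, meaning that
$L$ has been asked $m$, is waiting for its head, or is ready to answer $a$. At
level $2i+1$ there is $[L,m]$, meaning that $m$ has been passed to the head.
Writing $\alpha$ for the address of $L$ and $\gamma$ for that of its head, the
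rules are
\[
\begin{array}{l@{\qquad}rcl}
\text{entry}  & [L',m']            & \xrightarrow{\ m^\alpha\ }       & [L',m']\ (L,m)\\
\text{call}   & (L,m)              & \xrightarrow{m^{(\gamma,\rho_L)}} & (L,\bullet)\ [L,m]\\
\text{return} & (L,\bullet)\ [L,m] & \xrightarrow{\ a^\gamma\ }       & (L,a)\\
\text{exit}   & [L',m']\ (L,a)     & \xrightarrow{\ a^\alpha\ }       & [L',m'].
\end{array}
\]
In a return, $a$ must answer $m$. In an entry or exit, $L$ is an argument of
$L'$, except that for $L=N$ the state $[L',m']$ is omitted. Thus an entry points
to the call above it, and a call points to the entry of the phrase binding its
head.

\begin{lemma}\label{lem:pure}
$\mathit{Tr}(\Pure_N)$ represents exactly $\sem{\Delta\vdash N}$.
\end{lemma}
\begin{proof}
We use induction on $N$. Moving the outermost bound variables into $\Delta$
renames addresses in the same way on both sides, so assume
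$N=y\,N_h\cdots N_1$. A run starts with the entry $m$ and the call $m^y$. Below
the call, any number of copies of the $\Pure_{N_u}$ then run independently. In a
copy, moves of $\theta_u$ have the prefix $yu$, the first move points to $m^y$,
and calls to identifiers of $\Delta$ point to $m$. The return $a^y$ is possible
exactly when all copies have finished, and only the exit $a$ can follow it. By
the induction hypothesis, the plays represented are those of
$H_y(\sem{N_h},\dots,\sem{N_1})$. Now apply Lemma~\ref{lem:head}.\qed
\end{proof}

\subsection{Constants}

Given $\Gamma\vdash M$, let $K$ be a context with one identifier for each
constant occurring in $M$. Read $M$ as a pure term in the context $K,\Gamma$,
and let $N$ be its $\beta$-normal $\eta$-long form.

For $c\in K$, a \emph{$c$-thread} of a play consists of a question at address
$c$ and all moves from which a chain of pointers leads to it. With the prefix
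$c$ dropped, it is a play over the type of $c$, in which O and P have exchanged
roles. In a Cartesian closed category, $\beta\eta$-conversion is sound and
substitution is composition. So, after currying $\Gamma$, the strategy $\sem{M}$
is the tuple of the strategies $\sat(G_c)$ composed with $\sem{N}$. By the
definition of composition and Lemma~\ref{lem:pure},
\begin{quote}
$(\ast)$\quad $\sem{\Gamma\vdash M}$ is obtained by erasing the $K$-moves from
the plays represented by those traces of $\Pure_N$ in which every $c$-thread
lies in $\sat(G_c)$.
\end{quote}

The automaton $\Aut_M$ is $\Pure_N$ with two changes.
\begin{enumerate}
\item A node created by a call to $c\in K$ also holds a state of a deterministic
finite automaton for the prefix-closed language $R_c$. Every move of the thread
started by that call, including the first and the last, is fed to this
automaton. The move is blocked if the word would leave $R_c$.
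\item The tags of $K$-moves are replaced by $\eQ$ and $\eA$.
\end{enumerate}
The first change is available in a leafy automaton because pointers lead to
ancestors. The call that started a thread is therefore on the current branch, at
a level determined by the current phrase. The second change damages no pointer,
since only $K$-moves point to $K$-moves.

\begin{example}
The term $f:\com\to\com\vdash\kw{newvar}\ x:=0\ \kw{in}\ f(x:=1)$ gives
$N=c\,(\lambda x.f(c'\,x\,c''))$, where $c,c',c''$ stand for $\kw{newvar}_0$,
assignment and $1$. The variable $x$ has address $c11$. It is called at level
$7$, and the call points to the entry of $\lambda x$ at level $2$, which points
to the call of $c$ at level $1$. The finite automaton there holds the value of
$x$.
\end{example}

By construction, $\mathit{Tr}(\Aut_M)$ represents the set described in $(\ast)$,
but with $G_c$ in place of $\sat(G_c)$. The next lemma shows that this makes no
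difference.

\begin{lemma}\label{lem:sched}
Let $v$ be a trace of $\Pure_N$ with a $c$-thread $t\in\sat(G_c)$. Then $t$ can
be replaced by a possibly empty thread $g\in G_c$, so that the result is a trace
with the same letters outside the thread, in the same order.
\end{lemma}
\begin{proof}
Call entries and returns \emph{inputs}, and calls and exits \emph{outputs}. The
\emph{cause} of a call is the entry of its parent, and the cause of an exit is
the return of its child. Consider a word that starts with an entry of $N$, whose
questions carry fresh data values, and whose tags fit the phrases as in the four
rules. By those rules, it is a trace exactly when:
\begin{itemize}
\item[(I)] every output comes after its cause and repeats its base move, and no
input causes two outputs;
\item[(II)] every input except the first letter points to an earlier call, and
FORK and WAIT are respected at each call.
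\end{itemize}

Take $g$ from Lemma~\ref{lem:lag}. From the point of view of $c$, outputs are
O-moves and inputs are P-moves. So (a) says that every input of $t$ is in $g$,
and every output of $g$ is in $t$. Shared moves keep their data values. The
other moves of $g$ are inputs: give each entry a fresh child of the value of its
justifier, and each return the value of its justifier. The entries have phrases
to enter because $N$ is $\eta$-long.

Delete $t$ from $v$ and insert the moves of $g$, keeping their order. Put each
move at the rightmost position that was held in $v$ by an output occurring in
$g$ up to and including that move. This is well defined, since a non-empty $g$
starts with an output, and the positions do not decrease along $g$. An output
never moves to the left. By (b), an input of $t$ never moves to the right.

We check (I). Every output of the new word was in $v$, and every input of $v$
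is still there, so each output has its old cause. If at most one of the two is
in the thread, the cause still comes first, since inputs move only left and
outputs only right. If both are in the thread, the output cannot come first in
$g$, for by (b) it would then come first in $t$.

For (II), note that a call, the inputs pointing to it and the answers to those
inputs lie all inside the thread or all outside it. The condition is therefore
inherited from the play $g$ or from $v$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:trans}]
Since $G_c\subseteq\sat(G_c)$, $(\ast)$ shows that every trace of $\Aut_M$
represents a play of $\sem{\Gamma\vdash M}$. Conversely, take a trace of
$\Pure_N$ as in $(\ast)$ and apply Lemma~\ref{lem:sched} to each thread in turn.
No application affects the other threads or the moves outside $K$. After
silencing the $K$-moves, we have a trace of $\Aut_M$ for the required play.

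A trace is accepted exactly when it removes the root. This means that the
initial question is answered, that is, that the play is complete.

Finally, a node at an even level can be removed only in a state $(L,a)$. It
reaches this state when its only child is removed, and it cannot create another.
Hence $\Aut_M$ is even-ready.\qed
\end{proof}

\section{Local $\fica$}\label{sec:lfica}

Call a term without $\kw{mkvar}$ and $\kw{mksem}$ \emph{local} if its normal
form has no $\kw{while}$, and at most one application of an identifier lies
between a $\kw{newvar}$ or $\kw{newsem}$ declaration and any occurrence of the
declared name. Applications of constants do not count. This covers the fragment
of~\cite{DLMW21}, where declared names must have applicative depth at most $2$.

\begin{corollary}
For a local term $\Gamma\vdash M$, it is decidable whether
$\mathsf{comp}(\sem{\Gamma\vdash M})$ is empty.
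\end{corollary}
\begin{proof}
In a run of $\Aut_M$, start a block at the root and at every child of a call
whose head is not a constant. An even-level node has at most one child. By
Figure~\ref{fig:const}, a call to a constant other than $\kw{while}$ enters each
argument at most once. So a block has at most $n$ nodes, where $n$ is twice the
number of phrases.

A step involves a node, its parent and possibly the call that started its
thread. That call is the node or its parent, except when a declared name is
accessed, in which case it is the declaration. By locality, the declaration lies
in the same block or in the parent block. Thus $\Aut_M$ is $n$-local, and
Theorems~\ref{thm:local} and~\ref{thm:trans} apply.\qed
\end{proof}

Two terms are contextually equivalent exactly when they have the same complete
plays~\cite{GM08}. The corollary therefore decides whether a local term is
equivalent to $\kw{div}_\theta$.

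\section{Conclusion and further work}

The translation of $\fica$ into leafy automata needs four rules for pure terms
and one uniform treatment of constants. It applies unchanged to any further
constant whose strategy has the form $\sat(G_c)$ for a regular prefix-closed
$R_c$. In the resulting automata, even-level nodes have at most one child, even
for terms with loops.

The price is greater depth and more silent steps. In particular, the automaton
of a local term is $n$-local but need not be an $\lla$. We have not revisited
the translation from automata back to terms in~\cite{DLMW21}. It would be
interesting to know whether the same separation of pure terms from constants can
simplify the translation into saturating automata while preserving its size
bounds.

\end{document}
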